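\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vb}{\bar v}
\newcommand{\as}{\alpha_s}
\newcommand{\MSb}{\overline{\rm MS}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\begin{center}
{\bf\large Isolating the Gluon Distribution of the Real Photon at NNLO}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the photoproduction of a photon and a jet, rapidity cuts bring the share of
the gluon in the photon to about 40\% of the NLO cross section. I first
construct an observable in which this share is 100\%. For nearly back-to-back
events, the part of the cross section which is odd under the exchange of the two
rapidities, and under the exchange of proton and neutron, contains only the
transverse-momentum-dependent (TMD) gluon distributions of the photon. This
holds at leading power through NNLO, and at every higher order to which TMD
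factorization holds. A ratio to deep inelastic scattering removes the nucleon
distributions and the jet function, and leads to a formula for the $\MSb$ gluon
distribution at NNLO. I then give a version for protons alone, and a version
integrated over the azimuth which relies only on collinear factorization.
\end{abstract}

\section{Introduction}

The reaction $\gamma+p\to\gamma+{\rm jet}+X$ was proposed by Fontannaz and
Heinrich as a probe of the gluon distribution $g^\gamma$ in the real photon
\cite{F,FH}. In their NLO study the cuts $\eta^\gamma>0.5$,
$\eta^{\rm jet}>1.5$ raise the gluon contribution to almost 40\% of the cross
section, and harder cuts bring little more. The scale dependence is $\pm8\%$.
The other 60\% must be subtracted, so that a relative error $\epsilon$ on this
background becomes an error $1.5\,\epsilon$ on the gluon. Moreover, the division
into signal and background depends on the factorization scale and scheme. The
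reaction has since been studied with $k_T$-factorization and parton showers
\cite{LM}. As far as I know it has not been carried beyond NLO, which is also the
order of the recent photon parametrizations \cite{fits}.

In this paper I cancel the background instead of reducing it. In Section 2 I
define an asymmetry from which the quarks in the photon and the direct
contribution drop out, by charge conjugation, isospin and kinematics. This is the
main result, eqs.~(\ref{asym}) and (\ref{main}). In Section 3 I convert it into
the $\MSb$ gluon distribution at NNLO. Section 4 dispenses with the neutron
target, and Section 5 with the back-to-back limit. The work is analytic and
contains no numerical prediction of cross sections. The second subject of
ref.~\cite{F}, forward $\pi^0$ production, is not considered.

\section{An asymmetry which contains only the gluon}

Forward--backward asymmetries of a photon--jet pair have been proposed at lowest
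order to constrain the partons in the proton \cite{FB}, and differences between
beams or targets are an old tool of prompt photon physics \cite{Owens}. The
azimuthal correlation of the pair has been measured in photoproduction \cite{H1}.
In hadron collisions it has been described with TMD distributions
\cite{BKLL,Chien}. The step taken here is to use the exact rapidity dependence of
the TMD formula to show that a lowest order cancellation survives the radiative
corrections.

Let $N$ be a proton or a neutron moving towards positive rapidity, and let $p_T$
be the transverse momentum of the final photon. I use the variables
\begin{equation}
x=\frac{p_T\,(e^{-\eta^\gamma}+e^{-\eta^{\rm jet}})}{2E^\gamma},\qquad
x_N=\frac{p_T\,(e^{\eta^\gamma}+e^{\eta^{\rm jet}})}{2E^N},\qquad
v=\frac1{1+e^{\eta^\gamma-\eta^{\rm jet}}} .
\end{equation}
The first two are the $x_{LL}$ variables of refs.~\cite{F,FH}. With $\vb=1-v$,
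$W^2=4E^\gamma E^N$ and $s=x\,x_NW^2$, one has $p_T^2=s\,v\vb$. Exchanging the two
rapidities leaves $x$ and $x_N$ unchanged and sends $v$ to $\vb$. If
$\Delta\phi$ is the azimuthal angle between the photon and the jet, I define
\begin{equation}\label{def}
\sigma^N(v)=\int dq\,\cos(bq)\,
\frac{d\sigma^{\gamma N}}{dx\,dx_N\,dv\,dq},\qquad q=p_T\,(\pi-\Delta\phi).
\end{equation}
Each event is thus counted with the weight $\cos(bq)$.

The jet is the hardest one in the event. It has a radius of order one and a
winner-take-all axis \cite{WTA}. Only its direction is used and no cut on
$E_T^{\rm jet}$ is needed, so the singularity
$\log^2|1-p_T/E^{\rm jet}_{T,\min}|$ discussed in ref.~\cite{F} does not arise.
The photon obeys a smooth isolation criterion \cite{Frixione}, which removes the
fragmentation component. The beams are unpolarized, the quarks are massless,
isospin is exact, and I work at lowest order in $\alpha$. Up to the end of
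Section 4 I keep the leading power in the region
\begin{equation}\label{region}
\Lambda_{\rm QCD}\ll 1/b\ll p_T ,\qquad x<1,\ x_N,\ v\ \hbox{ fixed}.
\end{equation}

The input is the factorization formula of Chien et al., eq.~(3.8) of
ref.~\cite{Chien} (see also \cite{Fu}). Call 1 the parton from the photon, 2 the
parton from the nucleon and 3 the parton which produces the jet. Then
\begin{equation}\label{fact}
\sigma^N=\sum_{\rm channels}H_{12\to\gamma3}(s,v)\,
B^\gamma_1(x,b)\,B^N_2(x_N,b)\,{\cal J}_3(b)\,S_{123}(b),
\end{equation}
with a sum over gluon polarizations. Here $H$ is $d\hat\sigma/dv$ computed from
the virtual $2\to2$ amplitude, with its poles subtracted in the $\MSb$ scheme.
The $B$'s are the TMD beam functions, ${\cal J}$ is the jet function, and $S$ is
the vacuum expectation value of Wilson lines along the three partons. The vector
$b$ is normal to the scattering plane. According to ref.~\cite{Chien}, Glauber
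exchanges cannot affect (\ref{fact}) before ${\cal O}(\as^4)$, which is beyond
NNLO. They are expected to spoil it at some higher order \cite{Glauber}. A
statement ``to all orders'' in this section therefore refers to the right-hand
side of (\ref{fact}).

The beam functions are matrix elements of operators which do not depend on the
incoming particle, so the formula applies to a photon beam. The collinear
splitting $\gamma\to q\bar q$ belongs to $B^\gamma_q$ and $B_g^\gamma$. There is
one new case, in which parton 1 is the photon itself. Its beam function is
$\delta(1-x)$, and it does not contribute in the region (\ref{region}). Notice
that the argument of $B^\gamma$ is the measured $x_{LL}$ at every order.

\medskip

We first need the dependence of (\ref{fact}) on $v$. A quark, an antiquark and a
gluon form a colour singlet in only one way. For three gluons and a photon, charge
conjugation allows only $d^{abc}$. In every channel $S_{123}$ is therefore a
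number and not a colour matrix.

Write the parton momenta as $p_i=\omega_in_i$, and regulate the rapidity
divergences by giving the eikonal denominators the form $n_i\cdot k\pm i\delta$
with $\delta$ fixed. The normalization of each $n_i$ is then an independent
rapidity cutoff, and the collinear function $i$ depends on it only through
$\omega_i$. Let $S_i(z)$, with $z=2n\cdot n'$, be the usual soft function of two
lines with the colour of parton $i$. It is proportional to a power of $z$. The
collinear function multiplied by $S_i(z)^{1/2}$ is the standard TMD, at the
Collins--Soper scale $\zeta=\omega_i^2z$ \cite{Collins,ESV}. Consider
\begin{equation}\label{r}
r=\frac{S_{123}}{\prod_i S_i(z_i)^{1/2}},\qquad
z_i=\frac{2\,(n_i\cdot n_j)(n_i\cdot n_k)}{n_j\cdot n_k}.
\end{equation}
When $n_i$ is multiplied by $c$, $z_i$ is multiplied by $c^2$ while $z_j$ and
$z_k$ are unchanged. The denominator then varies as a two-line soft function does
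when one line is rescaled. So does the numerator, because both must compensate
the same collinear function. Hence $r$ is invariant under the three rescalings.
Since $n_i\cdot b=0$, it can depend on the directions only through the three
products $n_i\cdot n_j$, and the rescalings can set all three to one. Thus
{\it $r$ depends on $b$ and on the renormalization scale $\mu$, but not on the
kinematics.}

Through two loops the soft function is a sum over dipoles \cite{Gao},
\[
\ln S_{123}=\sum_{i<j}\tfrac12\,(C_i+C_j-C_k)\,\ell(2n_i\cdot n_j),
\]
where $C_i$ is $C_F$ or $C_A$, and $\ln S_i(z)=C_i\,\ell(z)$ is linear in $\ln z$.
Collecting the coefficient of each $C_i$ gives $\frac12\sum_iC_i\,\ell(z_i)$.
Therefore
\begin{equation}\label{r1}
r=1+{\cal O}(\as^3).
\end{equation}

The invariants $s_{ij}=2p_i\cdot p_j$ are $s_{12}=s$, $s_{13}=sv$ and
$s_{23}=s\vb$. By (\ref{r}), the three TMDs appear at the scales
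$\zeta_i=s_{ij}s_{ik}/s_{jk}$, that is
\begin{equation}\label{zeta}
\zeta_1=s\,v/\vb,\qquad \zeta_2=s\,\vb/v,\qquad \zeta_3=s\,v\vb .
\end{equation}
As a check, the logarithmic part of $d\ln H/d\ln\mu$ at one loop is
\[
\frac{\as}{\pi}\sum_{i<j}(C_i+C_j-C_k)\ln\frac{s_{ij}}{\mu^2}
=\frac{\as}{\pi}\sum_iC_i\ln\frac{\zeta_i}{\mu^2},
\]
which cancels that of the three TMDs.

Each TMD obeys the Collins--Soper equation
$F(\zeta)=F(s)\,(\zeta/s)^{K/2}$. The kernel $K(b,\mu)$ is $K_q$ for quarks and
$K_g$ for gluons. It does not depend on the target, the flavour or the
polarization, and it is the same for a jet function. I refer all TMDs to
$\zeta=s$. By (\ref{zeta}), this produces the factor
\begin{equation}
E(v)=v^{K_g/2}\;\vb^{\,K_q-K_g/2}
\end{equation}
in the channel $gq\to\gamma q$, and $E(\vb)$ in the channel $qg\to\gamma q$. In
the channel $q\bar q\to\gamma g$ the factors of the two beams cancel, because
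$\zeta_1\zeta_2=s^2$, and only $(v\vb)^{K_g/2}$ remains.

Let $F_f$ be the sum of the quark and antiquark TMDs of flavour $f$. Let $G$ and
$h$ be the sum and the difference of the TMDs of gluons polarized along $b$ and
perpendicular to $b$. For the jet the corresponding functions are $J_q$, $J_g$
and $J_g^L$. The other spin-dependent TMDs are suppressed by powers of
$b\Lambda_{\rm QCD}$. Since the photon contains as many quarks as antiquarks,
(\ref{fact}) becomes
\begin{align}
\sigma^N(v)={}&r\,J_q\,E(v)\sum_f
 \big[H_f(v)\,G^\gamma+L_f(v)\,h^\gamma\big]F_f^N \nonumber\\
&+r\,J_q\,E(\vb)\sum_fF_f^\gamma
 \big[H_f(\vb)\,G^N+L_f(\vb)\,h^N\big] \nonumber\\
&+\tfrac12\,r'\,(v\vb)^{K_g/2}\sum_fF_f^\gamma F_f^N
 \big[H'_f(v)\,J_g+L'_f(v)\,J_g^L\big]\nonumber\\
&+\sigma^N_{gg}(v). \label{master}
\end{align}
Primes denote the annihilation channel. The functions $H$ and $L$ are the
unpolarized and linearly polarized parts of the hard cross sections. For an
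incoming gluon they are half the sum and half the difference over its two
polarizations. The last line is the loop-induced process $gg\to\gamma g$, which
starts at NNLO and involves only gluon TMDs. At tree level
\begin{equation}\label{born}
H_f=\frac{\pi\alpha\as e_f^2}{3s}\Big(v+\frac1v\Big),\qquad
H'_f=\frac{8\pi\alpha\as e_f^2}{9s}\Big(\frac v\vb+\frac\vb v\Big),\qquad
L_f=L'_f=0 .
\end{equation}
The $L$'s vanish because reversing the gluon helicity alone turns a non-zero tree
amplitude into a vanishing one. The helicity amplitudes are known at two loops
\cite{two} and at three loops \cite{three}.

\medskip

The main result concerns the double difference
\begin{equation}
A(v)=\big[\sigma^p(v)-\sigma^p(\vb)\big]-\big[\sigma^n(v)-\sigma^n(\vb)\big].
\end{equation}
{\it To all orders in (\ref{fact}), $A$ contains no quark TMD of the photon:}
\begin{equation}\label{asym}
A(v)=r\,J_q\,\big(F_u^p-F_d^p\big)\,
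\big[D(v)\,G^\gamma(x,b)+D_L(v)\,h^\gamma(x,b)\big],
\end{equation}
{\it where}
\begin{equation}\label{D}
D(v)=E(v)\,[H_u(v)-H_d(v)]-E(\vb)\,[H_u(\vb)-H_d(\vb)]
\end{equation}
{\it and $D_L$ is the same expression with $L$ in place of $H$.}

To prove this, consider the third line of (\ref{master}). Charge conjugation turns
$q(p_1)\bar q(p_2)\to\gamma g$ into $\bar q(p_1)q(p_2)\to\gamma g$ at the same $v$.
In the parton centre-of-mass frame, a rotation by $\pi$ about the transverse
direction of the photon turns the latter into $q(p_1)\bar q(p_2)\to\gamma g$ at
$\vb$. Both operations preserve each of the two linear polarizations of the gluon,
up to a sign. Hence $H'_f(v)=H'_f(\vb)$ and $L'_f(v)=L'_f(\vb)$ at any number of
loops. The only other dependence on $v$ is the factor $(v\vb)^{K_g/2}$, since $r'$
is constant. The third line is thus symmetric, and it cancels for each target.

In the second and fourth lines the nucleon enters only through $G^N$ and $h^N$.
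These are equal for the proton and the neutron, so these lines cancel at each $v$.
In the first line isospin gives $F_u^n=F_d^p$ and $F_d^n=F_u^p$, and leaves the
other flavours unchanged. This proves (\ref{asym}). We have not assumed that $H_f$
is proportional to $e_f^2$, so graphs in which the photon couples to a closed quark
loop are included.

\medskip

The prefactor in (\ref{asym}) can be measured. Take the reaction
$e+N\to e+{\rm jet}+X$ by photon exchange, at $x_{Bj}=x_N$, with a virtuality
$Q^2\gg1/b^2$ and the same jet definition. Transform $d\sigma/dx_{Bj}dQ^2dq$ as in
(\ref{def}), with the electron in place of the photon. The result factorizes into a
hard cross section, a quark TMD and $J_q$, with $\zeta\zeta'=Q^4$ \cite{DIS}. Its
proton--neutron difference is therefore
\begin{equation}
\sigma_e^{p-n}=H_e\,(Q^2/s)^{K_q}\,J_q\,\big(F_u^p-F_d^p\big).
\end{equation}
Here $H_e$ is the difference between the hard cross sections of the $u$ and $d$
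quarks, and is given by the quark form factor. At lowest order it is
$2\pi\alpha^2[1+(1-y)^2]/(3Q^4)$, where $y$ is the inelasticity. Dividing, we obtain
\begin{equation}\label{main}
\boxed{\;\cG(x,b)\equiv G^\gamma+\rho\,h^\gamma
=\frac{H_e\,(Q^2/s)^{K_q}}{r\,D(v)}\;\frac{A(v)}{\sigma_e^{p-n}}\;},
\qquad \rho=\frac{D_L(v)}{D(v)} .
\end{equation}
The right-hand side is a ratio of measured cross sections times a perturbative
factor. It involves no nucleon distribution and no jet function. By (\ref{r1}), the
factor is fixed at NNLO by published amplitudes and Collins--Soper kernels
\cite{two,ESV}. Both $\rho$ and $h^\gamma/G^\gamma$ are of order $\as$, so $\cG$
differs from $G^\gamma$ only at NNLO. Gluon TMDs do not mix with quark TMDs under
evolution, so the absence of quarks does not depend on a choice of scale.

We must check that $D$ does not vanish. Take the tree-level $H_f$, keep the exponents
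unexpanded, and put
\begin{equation}\label{lambda}
\lambda=1+K_q-K_g\simeq
1+2(C_A-C_F)\int_{\mu_b}^{\mu}\frac{d\mu'}{\mu'}\,\frac{\as(\mu')}{\pi},
\qquad \mu_b=\frac{2e^{-\gamma_E}}{b}.
\end{equation}
For $\mu\sim p_T>\mu_b$ we have $\lambda\ge1$, and
\begin{equation}
D(v)=\frac{\pi\alpha\as}{9s}\,(v\vb)^{K_g/2-1}
\big[(1+v^2)\,\vb^{\lambda}-(1+\vb^2)\,v^{\lambda}\big].
\end{equation}
The function $(1+v^2)/v^\lambda$ decreases on $(0,1)$, since its logarithmic
derivative is $2v/(1+v^2)-\lambda/v<0$. Hence $D>0$ for all $v<1/2$. In (\ref{main})
one may also integrate $A$, $D$ and $D_L$ over any range $v_0<v<1/2$.

The shape of $\cG$ needs no QCD calculation at all. Fix $p_T$, the two rapidities,
$E^N$ and $b$, and vary the photon energy. Only $x$ changes, so that
\begin{equation}
\cG(x_1,b)/\cG(x_2,b)=A\big|_{x_1}\big/A\big|_{x_2}.
\end{equation}

\section{The $\MSb$ gluon distribution at NNLO}

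The expansion of gluon TMDs in collinear distributions is known at two loops for
hadrons \cite{CG,GLY,ESV}. For the photon we need one more, inhomogeneous, term. As
usual I count the distributions in the photon as being of order $\alpha/\as$.

The functions $G^\gamma$ and $h^\gamma$ evolve in the same way. I bring them from
$(\mu,\zeta=s)$ to $(\mu_b,\zeta=\mu_b^2)$ by defining
\begin{equation}
\hat\cG=\cG\,\Big(\frac{\mu_b^2}{s}\Big)^{K_g(b,\mu_b)/2}
\exp\Big[-\int_{\mu_b}^{\mu}\frac{d\mu'}{\mu'}\,\gamma_G(\mu',s)\Big],
\end{equation}
where $\gamma_G=(\as/\pi)[C_A\ln(\mu'^2/s)+\beta_0/2]+\dots$ is the anomalous
dimension of the gluon TMD \cite{ESV} and $\beta_0=11-2n_f/3$. Let
$a=\as(\mu_b)/4\pi$. Let $g^\gamma$ and $\Sigma^\gamma$ be the $\MSb$ gluon and quark
singlet distributions at the scale $\mu_b$, and write
$c\otimes f=\int_x^1(dz/z)\,c(z)f(x/z)$. At these scales
\begin{align}
G^\gamma={}&g^\gamma+a\Big[-\frac{\pi^2}{6}C_A\,g^\gamma
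 +2C_F\,z\otimes\Sigma^\gamma\Big]\nonumber\\
&+a^2\big[c_g\otimes g^\gamma+c_q\otimes\Sigma^\gamma\big]
 +\frac{\alpha}{4\pi}\,a\,c_\gamma(x)+\dots,\label{ope}\\
h^\gamma={}&-4a\,\frac{1-z}{z}\otimes
 \big(C_A\,g^\gamma+C_F\,\Sigma^\gamma\big)+\dots\label{opeh}
\end{align}
Here $c_g$ and $c_q$ are the two-loop coefficients for $g\leftarrow g$ and
$g\leftarrow q$ of refs.~\cite{GLY,ESV}, with all scale logarithms set to zero.

The coefficient $c_\gamma$ follows from the colour substitution which also gives the
photon--gluon splitting function \cite{FP}. The photon first produces a gluon at order
$\alpha\as$, through $\gamma\to q\bar q\,g^*$ with both bosons attached to the quark
line. For an incoming gluon these graphs have the colour factors $n_fT_FC_F$ and
$n_fT_F(C_F-C_A/2)$. At $x<1$, every other graph at this order is proportional to
$C_A$. For an incoming photon both factors become $N_cC_F\sum_fe_f^2$. The same
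replacement holds in the collinear counterterms. We therefore take the $C_FT_Fn_f$
term of $c_g$ \cite{GLY} and replace $T_Fn_f$ by $N_c\sum_fe_f^2$. With $N_cC_F=4$,
\begin{align}
c_\gamma(x)=4\sum_fe_f^2\,\Big[&\frac43(1+x)\ln^3x+2(3+x)\ln^2x+24(1+x)\ln x\nonumber\\
&-\frac{8(1-x)(1-23x+x^2)}{3x}\Big].
\end{align}

We insert (\ref{ope}) and (\ref{opeh}) in $\hat\cG=G^\gamma+\rho h^\gamma$ and solve by
iteration. For three colours the result is
\begin{align}
g^\gamma(x,\mu_b)={}&\Big(1+\frac{\pi^2}{2}a+\frac{\pi^4}{4}a^2\Big)\hat\cG
-\frac83\,a\Big(1+\frac{\pi^2}{2}a\Big)\,z\otimes\Sigma^\gamma\nonumber\\
&-a^2\big[c_g\otimes\hat\cG+c_q\otimes\Sigma^\gamma\big]
-\frac{\alpha}{4\pi}\,a\,c_\gamma(x)\nonumber\\
&+4a\rho\;\frac{1-z}{z}\otimes\Big(3\,\hat\cG+\frac43\,\Sigma^\gamma\Big),
\label{nnlo}
\end{align}
up to terms of relative order $\as^3$. Equations (\ref{main}) and (\ref{nnlo})
determine the gluon distribution at NNLO, and the kernels needed to evolve it at this
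order are known \cite{VMV}. Only measurements at momentum fractions not smaller than
$x$ are needed.

The quark singlet must appear in (\ref{nnlo}), because the $\MSb$ gluon mixes with it.
Its weight is small. The first-order effect of an error $\delta\Sigma^\gamma$ is
\begin{equation}
|x\,\delta g^\gamma(x)|=\frac{2\as}{3\pi}
\Big|\int_x^1dz\,z\,\big[\xi\,\delta\Sigma^\gamma(\xi)\big]_{\xi=x/z}\Big|
\le\frac{\as}{3\pi}\,\sup_{\xi>x}\big|\xi\,\delta\Sigma^\gamma(\xi)\big| ,
\end{equation}
and $\as/3\pi\simeq0.03$ for $\as=0.3$. The non-singlet distributions do not appear.

Two costs should be stated. The first is statistical. At Born level, for $0.1<v<0.9$,
the asymmetry of $v+1/v$ is $0.33$. For $d=u/2$ and no other flavours, the
proton--neutron difference keeps a fraction $3(u-d)/(4u+d)=1/3$. The signal is then
about one ninth of the gluon-induced rate on a proton, and the weight $\cos(bq)$
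reduces it further. The second cost is the window (\ref{region}). Corrections in powers
of $1/(bp_T)$ do contain the quark distributions, and isolation is known to enhance such
terms \cite{ET}. They can be calculated at fixed order, but I have not evaluated them.
At $p_T\simeq6$~GeV the window is narrow. The measurement needs a much higher
luminosity than that of HERA, as well as neutron data, for instance from deuterons with
a tagged spectator.

\section{The case of a proton target alone}

Without a neutron, the second line of (\ref{master}) must be removed through its
dependence on $v$. This can be done with weights of the kind used in the method of
optimal observables \cite{DN}.

Set aside for the moment the graphs of the quark channels in which the final photon
couples to a closed quark loop. Every hard function in the first three lines of
(\ref{master}) is then $e_f^2$ times a function independent of flavour, which I denote
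by the same letter without an index. The coefficient of $G^\gamma$ in the first line,
the second line and the third line are proportional to
\begin{align}
\Phi_1&=E(v)\,H(v),\nonumber\\
\Phi_2&=E(\vb)\,\big[H(\vb)+(h^p/G^p)\,L(\vb)\big],\\
\Phi_3&=(v\vb)^{K_g/2}\,\big[H'(v)+(J_g^L/J_g)\,L'(v)\big].\nonumber
\end{align}
These functions contain no distribution of the photon. The two polarization ratios
first matter at NNLO, where their lowest order values are sufficient.

{\it The three functions are linearly independent on any interval.} With tree-level hard
functions they are, up to constants and a common factor,
\[
\varphi_1=(1+v^2)\,\vb^\lambda,\qquad \varphi_2=(1+\vb^2)\,v^\lambda,\qquad
\varphi_3=v^2+\vb^2 .
\]
A linear relation on an interval extends to $(0,1)$ by analyticity. The limits $v\to0$
and $v\to1$ force it to be $\varphi_1+\varphi_2-\varphi_3=0$. The slope of this
combination at $v=0$ is $3$ for $\lambda=1$ and $2-\lambda$ for $\lambda>1$, so only
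$\lambda=2$ is possible. But then the combination equals $2v^2\vb^2$, which is not zero.

Consequently, for any positive function $m(v)$ on a closed interval inside $(0,1)$, the
matrix $\Gamma_{ij}=\int dv\,\Phi_i\Phi_j/m$ is invertible at lowest order, and therefore
order by order in $\as(\mu)$. The weight $w=\sum_j(\Gamma^{-1})_{1j}\Phi_j/m$ satisfies
$\int dv\,w\,\Phi_i=\delta_{i1}$. It gives
\begin{equation}\label{proton}
\int dv\,w\,\sigma^p=r\,J_q\sum_fe_f^2F_f^p\;
\Big[G^\gamma+h^\gamma\!\int dv\,w\,E\,L\Big]+\int dv\,w\,\sigma^p_{gg}.
\end{equation}
Every term is proportional to a gluon TMD of the photon. The prefactor
$J_q\sum_fe_f^2F_f^p$ is measured in deep inelastic scattering on the proton, as in
Section 2. The last term is a NNLO correction, and needs the proton distributions at
lowest order only.

The graphs set aside are proportional to $\sum_fe_f$. They vanish at one loop by Furry's
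theorem, and to all orders for three flavours. For four or five flavours they add to
(\ref{proton}) a known two-loop term \cite{two}, which must be subtracted using lowest
order quark distributions. In this respect (\ref{proton}) is weaker than (\ref{asym}).

The weights need not be large. At Born level, take the bins $(0.1,0.3)$, $(0.3,0.7)$ and
$(0.7,0.9)$ in $v$. The integrals of $v+1/v$ are $1.139$, $1.047$ and $0.411$. Those of
$\vb+1/\vb$ are the same in reverse order, and those of $v/\vb+\vb/v$ are $0.950$,
$0.895$ and $0.950$. The weights $(-0.034,\ 1,\ -0.907)$ cancel both backgrounds and keep
24\% of the gluon-induced rate.

\section{The asymmetry integrated over the azimuth}

I now return to the framework of refs.~\cite{F,FH}, which is collinear factorization with
no restriction on $\Delta\phi$. Neither (\ref{region}) nor (\ref{fact}) is used. Any
infrared-safe jet algorithm and isolation criterion invariant under longitudinal boosts
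are allowed, and the fragmentation component is included. In exchange, the cross section
must be integrated over the rapidity of the photon--jet pair.

Give each event the weight ${\rm sign}(\eta^\gamma-\eta^{\rm jet})$. Cuts may be put on
transverse momenta, on the photon--jet mass and on $|\eta^\gamma-\eta^{\rm jet}|$, but not
on the separate rapidities. The weight is then invariant under boosts along the beam, so
the weighted partonic cross sections $\hat A_{ab}$ depend on the momentum fractions only
through their product:
\begin{equation}
{\cal A}^N=\sum_{a,b}\int d\xi_1\,d\xi_2\;f_a^\gamma(\xi_1)\,f_b^N(\xi_2)\,
\hat A_{ab}(\xi_1\xi_2W^2).
\end{equation}
I use the $\MSb$ scheme with the same factorization scale for both beams.

{\it To all orders in $\as$, the non-singlet quark distributions of the photon cancel in
the proton--neutron difference. With $T=u+\bar u-d-\bar d$ in the proton,}
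\begin{align}
{\cal A}^p-{\cal A}^n=\int d\xi_2\,T(\xi_2)\Big\{&C_\gamma(\xi_2W^2)
+\int d\xi_1\,g^\gamma(\xi_1)\,C_g(\xi_1\xi_2W^2)\nonumber\\
&+\int d\xi_1\,\Sigma^\gamma(\xi_1)\,C_\Sigma(\xi_1\xi_2W^2)\Big\},\label{coll}
\end{align}
{\it where $C_a=\hat A_{au}-\hat A_{ad}$ for $a=\gamma,g$, and
$C_\Sigma=\frac12(\hat A_{du}+\hat A_{\bar du})$.}

For the proof, note that a rotation which exchanges the beams reverses the weight, so that
$\hat A_{ab}=-\hat A_{ba}$. Charge conjugation gives $\hat A_{ab}=\hat A_{\bar a\bar b}$.
Since $q_i^\gamma=\bar q_i^\gamma$, the quark--quark and quark--antiquark channels add up to
\[
\sum_{i,j}q_i^\gamma\,(q_j^N+\bar q_j^N)\,X_{ij},\qquad
X_{ij}=\hat A_{ij}+\hat A_{\bar\imath j},
\]
and the two symmetries imply $X_{ij}=-X_{ji}$.

Now consider how a cut graph depends on the flavours $i$ and $j$. If the two incoming partons
lie on the same fermion line, it has the form $\delta_{ij}V_i$. If they lie on different lines,
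flavour enters only through the two vertices of the final photon, or through a single
fragmentation function. The graph is then proportional to $e_ie_j$, or else it depends on at
most one of the two flavours. The collinear counterterms, whose flavour structure is a
Kronecker symbol or a constant, preserve these forms. Thus
\[
X_{ij}=\delta_{ij}V_i+e_ie_j\,P+Y_j+Y'_i .
\]
An antisymmetric matrix equals its antisymmetric part, so $X_{ij}=Z_j-Z_i$ with $Z=(Y-Y')/2$.
It follows that
\[
X_{iu}-X_{id}=Z_u-Z_d=X_{du}
\]
for every $i$. The proton--neutron difference removes the gluon and the other flavours of the
nucleon, and selects precisely this combination. The sum over $i$ gives
$\sum_iq_i^\gamma=\Sigma^\gamma/2$, which proves (\ref{coll}).

The coefficient $C_\Sigma$ involves only the scattering of two different flavours. The
subprocesses $q^\gamma g\to\gamma q$ and $q\bar q\to\gamma g$, which make up the resolved
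background at Born level, are gone. With a smooth isolation, $C_\Sigma$ is smaller than $C_g$
by a power of $\as$. The direct term $C_\gamma$ remains, but it involves no distribution of the
photon. For a photon--jet mass $M$ and $v_0<v<1-v_0$, eq.~(\ref{born}) gives at lowest order
\begin{equation}
\frac{dC_g(\hat s)}{dM^2}=\frac{\pi\alpha\as}{9M^2}
\Big[\ln\frac1{4v_0(1-v_0)}-\frac{(1-2v_0)^2}{4}\Big]\,\delta(\hat s-M^2).
\end{equation}
The bracket is positive, because $-\ln(1-t)>t/4$ for $t=(1-2v_0)^2$ in $(0,1)$. At fixed $M$,
the gluon term of (\ref{coll}) is thus proportional to $g^\gamma\otimes T$ at the point
$M^2/W^2$, and the spread of photon energies scans this convolution.

\begin{thebibliography}{99}
\bibitem{F} M. Fontannaz, {\it Real and virtual photoproduction of large-$p_\perp$ particles at
NLO}, hep-ph/0407356.
\bibitem{FH} M. Fontannaz and G. Heinrich, Eur. Phys. J. C34 (2004) 191 [hep-ph/0312009].
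\bibitem{LM} A. V. Lipatov and M. A. Malyshev, arXiv:2305.04005.
\bibitem{fits} M. Chithirasreemadam et al., arXiv:2606.07189;
A. Buckley, F. Krauss, P. Meinzinger and V. A. Narendran, arXiv:2610.31224.
\bibitem{FB} {\it Extracting the proton $\bar u$ content from $pp\to$ direct photon plus jet
cross sections}, hep-ph/9704252;
P. Chiappetta, G. J. Gounaris, J. Layssac and F. M. Renard, hep-ph/9807563.
\bibitem{Owens} J. F. Owens, Rev. Mod. Phys. 59 (1987) 465.
\bibitem{H1} H1 Collaboration, Eur. Phys. J. C66 (2010) 17 [arXiv:0910.5631].
\bibitem{BKLL} M. G. A. Buffing, Z.-B. Kang, K. Lee and X. Liu, arXiv:1812.07549.
\bibitem{Chien} Y.-T. Chien, R. Rahn, D. Y. Shao, W. J. Waalewijn and B. Wu,
JHEP 02 (2023) 256 [arXiv:2205.05104]; see also Y.-T. Chien et al.,
Phys. Lett. B815 (2021) 136124.
\bibitem{WTA} D. Bertolini, T. Chan and J. Thaler, JHEP 04 (2014) 013.
\bibitem{Frixione} S. Frixione, Phys. Lett. B429 (1998) 369.
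\bibitem{Fu} R.-J. Fu, R. Rahn, D. Y. Shao, W. J. Waalewijn and B. Wu, arXiv:2412.05358.
\bibitem{Glauber} J. Collins and J.-W. Qiu, Phys. Rev. D75 (2007) 114014;
T. C. Rogers and P. J. Mulders, Phys. Rev. D81 (2010) 094006.
\bibitem{Collins} J. Collins, {\it Foundations of Perturbative QCD}, Cambridge University Press
(2011).
\bibitem{ESV} M. G. Echevarria, I. Scimemi and A. Vladimirov, JHEP 09 (2016) 004
[arXiv:1604.07869].
\bibitem{Gao} A. Gao, H. T. Li, I. Moult and H. X. Zhu, Phys. Rev. Lett. 123 (2019) 062001;
JHEP 09 (2024) 072. The tripole term vanishes for three partons by colour conservation.
\bibitem{two} C. Anastasiou, E. W. N. Glover and M. E. Tejeda-Yeomans, Nucl. Phys. B629 (2002)
255; E. W. N. Glover and M. E. Tejeda-Yeomans, JHEP 06 (2003) 033.
\bibitem{three} P. Bargie{\l}a, A. Chakraborty and G. Gambuti, arXiv:2212.14069.
\bibitem{DIS} S. Fang, W. Ke, D. Y. Shao and J. Terry, arXiv:2311.02150;
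S. Fang, M.-S. Gao, H. T. Li and D. Y. Shao, JHEP 01 (2025) 029 [arXiv:2409.09248].
\bibitem{CG} S. Catani and M. Grazzini, Nucl. Phys. B845 (2011) 297;
Eur. Phys. J. C72 (2012) 2013.
\bibitem{GLY} T. Gehrmann, T. L\"ubbert and L. L. Yang, JHEP 06 (2014) 155 [arXiv:1403.6451];
arXiv:1401.1222.
\bibitem{FP} M. Fontannaz and E. Pilon, Phys. Rev. D45 (1992) 382;
M. Gl\"uck, E. Reya and A. Vogt, Phys. Rev. D45 (1992) 3986.
\bibitem{VMV} A. Vogt, S. Moch and J. Vermaseren, hep-ph/0511112.
\bibitem{ET} M. A. Ebert and F. J. Tackmann, JHEP 03 (2020) 158.
\bibitem{DN} M. Diehl and O. Nachtmann, Z. Phys. C62 (1994) 397.
\end{thebibliography}

\end{document}
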